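\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newlist{enumalpha}{enumerate}{1}
\setlist[enumalpha,1]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\lastjump}{lstjmp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CK}{\mathcal C_K}
\newcommand{\ab}{\mathrm{ab}}

\title{A recursion for counting abelian extensions by Artin--Schreier conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

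\begin{document}

\begin{abstract}
Let $G$ be a finite abelian $p$-group and $q$ a power of $p$. Gundlach expressed
the generating function for $G$-extensions of $\F_q(T)$, ordered by
Artin--Schreier conductor, as a finite product of quotients of zeta functions.
We give a short proof of this formula. The identity $u^p-1=(u-1)^p$ relates the
generating function for $G$ to the one for $pG$, and the formula is the iterate
of this relation. The structure theorem for one-units is not needed, and no
Euler product is formed.

In higher genus, the relation holds up to a polynomial correction. This gives a
short proof of rationality over every global function field.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a local or global function field of characteristic $p$ with constant
field $\F_q$, and let $G$ be a finite abelian $p$-group, written additively. The
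\emph{Artin--Schreier conductor} of an \'etale $G$-extension of $K$ is the divisor
recording the last upper ramification jump at each place. We study the generating
function $F_G(X)$ that counts these extensions, each with weight $1/|G|$, by the
degree of this divisor. (Section~\ref{sn:definitions} has the precise
definitions.)

The closest earlier results are the following:
\begin{itemize}
\item Asymptotics for the ordinary conductor over global fields.
  (See Lagemann \cite{Lag12}, \cite{Lag15}, and the corrections in
  \cite[Section~5]{Gun26b}.)
\item Exact counts for the ordinary conductor over local fields.
  (See Kl\"uners and M\"uller \cite{KM20}.)
\item A product formula for $F_G(X)$ over local fields and over $\F_q(T)$.
  (See Gundlach \cite{Gun26a}, where this series is called $F_K^{\asc}(X)$.)
\item Rationality of $F_G(X)$, and of a multivariate refinement, over all global
  function fields. (See Gundlach \cite{Gun26b}.)
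\end{itemize}

Our purpose is to give a simpler proof of the product formula, which is the main
theorem of \cite{Gun26a}:

\begin{theorem}[Gundlach; see Theorem~\ref{thm:main}(b)]
\label{thm:intro}
Write $G=\prod_{e\geq1}C_{p^e}^{m_e}$, and put
\[
c_0:=0,\qquad c_1:=\sum_{e\geq1}m_e,\qquad
c_{i+1}:=c_i-m_ip^{-i}\quad(i\geq1).
\]
If $K=\F_q(T)$, then
\[
F_G(X)=\prod_{i=0}^\infty
\frac{Z_K\big((q^{c_{i+1}}X)^{p^i}\big)}{Z_K\big((q^{c_i}X)^{p^i}\big)},
\qquad\text{where}\quad Z_K(X)=\frac1{(1-X)(1-qX)}.
\]
\end{theorem}

The factors with $i\geq1$ and $m_i=0$ equal $1$, so the product is a rational
function. In terms of the ranks
$r_i:=\dim_{\F_p}(G[p^i]/G[p^{i-1}])=\sum_{e\geq i}m_e$, induction on $i\geq1$
gives the closed forms
\[
c_i=\sum_{e\geq1}m_e-\sum_{e=1}^{i-1}m_ep^{-e}
=\sum_{j=1}^{i-1}(p-1)p^{-j}r_j+p^{1-i}r_i.
\]

After applying class field theory, the proof in \cite{Gun26a} decomposes each
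one-unit group, together with its filtration, into infinitely many copies of
$\Z_p$. It then counts homomorphisms coordinate by coordinate, sums the local
series using base $p$ expansions, and takes an Euler product. The argument in
\cite{Gun26b} starts from the same decomposition.

We keep the class field theory and replace the remaining steps by one
observation. Extensions whose Artin--Schreier conductor is bounded by a divisor
$D$ are governed by a finite group $A_D$ of order $q^{\deg D}$, and the $p$-th
powers in $A_D$ form a copy of $A_{\lfloor D/p\rfloor}$. Nothing else about $A_D$
is needed. Summing over $D$ gives a recursion, which can be written as
\begin{equation}
\label{eq:intro-recursion}
F_G(X)=F_{G[p]}(X)\cdot F_{pG}\big(q^{(p-1)r_1}X^p\big),
\end{equation}
and Theorem~\ref{thm:intro} follows by iteration. The whole proof consists of
Lemmas~\ref{lem:cft} and~\ref{lem:frobenius} and Theorem~\ref{thm:main}. It
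applies verbatim to local fields, so it also gives the local parts of
\cite[Theorem~4.2]{Gun26a}. (See Remark~\ref{rmk:local}.) In
Section~\ref{sn:genus}, which is not needed for Theorem~\ref{thm:intro}, one more
lemma yields the rationality of $F_G(X)$ in every genus.

The individual ingredients have precedents:
\begin{itemize}
\item The reduction by class field theory follows \cite{Wri89}, \cite{Lag15} and
  \cite{Gun26a}. The last two also pass through counts with bounded conductor.
\item The effect of Frobenius on higher unit groups is classical. It is used in
  \cite[Section~2]{Lag15} and \cite[Section~4]{Gun26b} to compare conductors. The
  $p^i$-ranks of $A_D$ are known too, from the structure theorem for one-units.
  (See \cite[Section~4]{Lag15} and \cite[Section~2]{KM20}.)
\item Dividing a divisor by $p$ with remainder is a global version of the first
  step of the base $p$ expansion in \cite{Gun26a}.
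\end{itemize}

\section{Definitions}
\label{sn:definitions}

\subsection{$G$-extensions}

Since $G$ is abelian, an isomorphism class of \'etale $G$-extensions
($G$-torsors) of $K$ amounts to a continuous homomorphism
$\varphi:\Gal(K^\ab|K)\to G$, which need not be surjective. We work only with
these homomorphisms and call them \emph{$G$-extensions}.

\subsection{Invariants}

At a place $P$ of $K$, we write $\kappa_P$ for the residue field,
$\deg P=[\kappa_P:\F_q]$ for the degree, $K_P=\kappa_P((\pi_P))$ for the
completion, and $v_P$ for the valuation. For $k\geq1$, let
$U_P^k=\{u\in K_P: v_P(u-1)\geq k\}$. The group of elements of valuation $0$ is
then $\kappa_P^\times\times U_P^1$. We regard the local field $\F_q((T))$ as
having a single place. The multiplicity of $P$ in a divisor $D$ is denoted by
$D_P$.

\begin{definition}[\cite{Gun26a}]
Let $I_P^t\subseteq\Gal(K^\ab|K)$ be the ramification groups at $P$ in upper
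numbering. The \emph{Artin--Schreier conductor} of a $G$-extension $\varphi$ is
\[
\asc(\varphi):=\sum_P\lastjump_P(\varphi)\cdot P,
\qquad
\lastjump_P(\varphi):=\inf\{t\in\R_{\geq0}:\varphi(I_P^t)=0\}.
\]
\end{definition}

\subsection{Generating functions}

Summing over all $G$-extensions $\varphi$ and all effective divisors $D$,
respectively, we define the formal power series
\[
F_G(X):=\frac1{|G|}\sum_\varphi X^{\deg\asc(\varphi)},
\qquad
Z_K(X):=\sum_{D\geq0}X^{\deg D}.
\]
The field $\F_q(T)$ has $1+q+\dots+q^n$ effective divisors of degree $n$, so its
zeta function $Z_K(X)$ is the one in Theorem~\ref{thm:intro}. For $\F_q((T))$, we
have $Z_K(X)=1/(1-X)$.

\section{Class field theory}
\label{sn:cft}

Let $\CK$ be $K^\times$ if $K$ is local, and the id\`ele class group if $K$ is
global. We use two standard properties of the reciprocity map
$\CK\to\Gal(K^\ab|K)$:
\begin{itemize}
\item It identifies $G$-extensions with continuous homomorphisms $\CK\to G$.
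  (See \cite[(7.2.11) and (8.1.26)]{NSW}.)
\item Its restriction to $K_P^\times$ is the local reciprocity map, which sends
  $U_P^{\lceil t\rceil}$ onto $I_P^t$ for all $t>0$.
  (See \cite[Chapter~XV, \S2]{Ser79} for the latter statement.)
\end{itemize}
Thus $\lastjump_P(\varphi)$ is the least integer $k\geq0$ with
$\varphi(U_P^{k+1})=0$. For every effective divisor $D$, it follows that
\begin{equation}
\label{eq:bounded}
\asc(\varphi)\leq D\iff\varphi(U_D)=0,
\qquad\text{where}\quad U_D:=\prod_PU_P^{D_P+1}.
\end{equation}

Until the end of Section~\ref{sn:asc}, the field $K$ is $\F_q(T)$ or
$\F_q((T))$. Taking $D=0$ above gives the group $U_0=\prod_PU_P^1$, and we put
\[
A_D:=U_0/U_D,
\qquad
S_G(X):=\sum_{D\geq0}|\Hom(A_D,G)|\cdot X^{\deg D}.
\]
Since $[U_P^k:U_P^{k+1}]=q^{\deg P}$, the group $A_D$ has order $q^{\deg D}$.

\begin{lemma}
\label{lem:cft}
We have $Z_K(X)\,F_G(X)=S_G(X)$.
\end{lemma}

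\begin{proof}
There is a decomposition $\CK\cong\Z\times M\times U_0$ with $M$ profinite of
order prime to $p$. In the local case, take $M=\F_q^\times$. In the global case,
the degree splits off the factor $\Z$. As all divisors of degree $0$ are
principal, its kernel is
\[
\Big(\prod_P(\kappa_P^\times\times U_P^1)\Big)\Big/\F_q^\times=M\times U_0,
\qquad\text{with}\quad M:=\Big(\prod_P\kappa_P^\times\Big)\Big/\F_q^\times.
\]
Continuous homomorphisms to $G$ vanish on $M$, and there are $|G|$ choices on
$\Z$. By \eqref{eq:bounded}, exactly $|G|\cdot|\Hom(A_D,G)|$ extensions therefore
satisfy $\asc(\varphi)\leq D$. In particular, $F_G(X)$ has finite coefficients,
and
\[
S_G(X)=\frac1{|G|}\sum_\varphi\ \sum_{D\geq\asc(\varphi)}X^{\deg D}
=\frac1{|G|}\sum_\varphi X^{\deg\asc(\varphi)}Z_K(X).
\qedhere
\]
\end{proof}

\section{Artin--Schreier conductors}
\label{sn:asc}

Dividing each multiplicity by $p$, we write an effective divisor uniquely as
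\[
D=pE+R,\qquad E\geq0,\qquad 0\leq R_P<p\ \text{ for all }P.
\]
We also denote $E$ by $\lfloor D/p\rfloor$. As $D$ varies, the quotient $E$ and
the remainder $R$ vary independently. Hence
$Z_K(X)=Z_K(X^p)\sum_RX^{\deg R}$, that is,
\begin{equation}
\label{eq:remainders}
B(X):=\sum_RX^{\deg R}=\frac{Z_K(X)}{Z_K(X^p)}.
\end{equation}
Let $r:=r_1$ be the number of nontrivial cyclic factors of $G$. For a
multiplicative abelian group $A$, we write $A^n$ for its subgroup of $n$-th
powers.

\begin{lemma}
\label{lem:frobenius}
Let $D\geq0$ and $E=\lfloor D/p\rfloor$.
\begin{enumalpha}
\item The map $u\mapsto u^p$ induces an isomorphism $A_E\cong A_D^p$.
\item We have $|\Hom(A_D,G)|=q^{r(\deg D-\deg E)}\cdot|\Hom(A_E,pG)|$.
\end{enumalpha}
\end{lemma}

\begin{proof}
\begin{enumalpha}
\item Let $u=(u_P)_P\in U_0$. In characteristic $p$, we have
$v_P(u_P^p-1)=p\cdot v_P(u_P-1)$. This exceeds $D_P$ exactly when $v_P(u_P-1)$
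exceeds $E_P$. Hence
\begin{equation}
\label{eq:frobenius}
u^p\in U_D\iff u\in U_E,
\end{equation}
so the surjection $U_0\to A_D^p$ given by $u\mapsto u^p$ has kernel $U_E$.

\item For a finite abelian group $A$, the homomorphisms $A\to C_n$ are the
characters of $A/A^n$, so there are $[A:A^n]$ of them. For $e\geq1$, part (a)
therefore gives
\[
|\Hom(A_D,C_{p^e})|
=[A_D:A_D^p]\cdot[A_D^p:A_D^{p^e}]
=\frac{|A_D|}{|A_E|}\cdot|\Hom(A_E,C_{p^{e-1}})|.
\]
Here $|A_D|/|A_E|=q^{\deg D-\deg E}$. Now multiply over the $r$ cyclic factors of
$G$.
\qedhere
\end{enumalpha}
\end{proof}

\begin{theorem}
\label{thm:main}
Let $K=\F_q(T)$ or $K=\F_q((T))$, and define $c_0,c_1,\dots$ from $G$ as in
Theorem~\ref{thm:intro}.
\begin{enumalpha}
\item The series $S_G$ satisfies the recursion
\[
S_G(X)=B(q^rX)\cdot S_{pG}\big(q^{(p-1)r}X^p\big).
\]
\item We have
\[
F_G(X)=\prod_{i=0}^\infty
\frac{Z_K\big((q^{c_{i+1}}X)^{p^i}\big)}{Z_K\big((q^{c_i}X)^{p^i}\big)}.
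\]
\end{enumalpha}
\end{theorem}

\begin{proof}
\begin{enumalpha}
\item For $D=pE+R$, we have $\deg D-\deg E=\deg R+(p-1)\deg E$. By
Lemma~\ref{lem:frobenius}(b), the sum defining $S_G(X)$ factors as
\[
S_G(X)=\sum_R(q^rX)^{\deg R}\cdot
\sum_{E\geq0}|\Hom(A_E,pG)|\,\big(q^{(p-1)r}X^p\big)^{\deg E}.
\]

\item Put $Y_i:=(q^{c_{i+1}}X)^{p^i}$ and $X_i:=q^{-r_{i+1}}Y_i$, so that
$X_0=X$. The recursion defining $c_{i+1}$ says that $Y_{i-1}^p=q^{m_i}Y_i$ for
$i\geq1$. Since $r_i=m_i+r_{i+1}$, we get
\[
q^{(p-1)r_i}X_{i-1}^p=q^{-r_i}Y_{i-1}^p=X_i.
\]
The group $p^{i-1}G$ has $r_i$ nontrivial cyclic factors, so part (a) for this
group reads
\[
S_{p^{i-1}G}(X_{i-1})=B(Y_{i-1})\cdot S_{p^iG}(X_i).
\]
Choose $t$ with $p^tG=0$. Then $S_{p^tG}=Z_K$ and $X_t=Y_t$. Using
Lemma~\ref{lem:cft} and \eqref{eq:remainders}, we conclude that
\[
F_G(X)=\frac{B(Y_0)\cdots B(Y_{t-1})\,Z_K(Y_t)}{Z_K(X)}
=\frac{Z_K(Y_0)}{Z_K(X)}\prod_{i=1}^t\frac{Z_K(Y_i)}{Z_K(Y_{i-1}^p)}.
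\]
As $c_0=0$ and $Y_{i-1}^p=(q^{c_i}X)^{p^i}$, these are the factors with $i\leq t$
in the asserted product. Its factors with $i>t$ equal $1$.
\qedhere
\end{enumalpha}
\end{proof}

This completes the proof of Theorem~\ref{thm:intro}.

\begin{example}
For the elementary abelian group $G[p]$, the recursion ends after one step:
\[
F_{G[p]}(X)=\frac{B(q^rX)\,Z_K\big(q^{(p-1)r}X^p\big)}{Z_K(X)}.
\]
Dividing Theorem~\ref{thm:main}(a) by $Z_K(X)$ thus gives
\eqref{eq:intro-recursion}.
\end{example}

\begin{remark}
\label{rmk:local}
For $K=\F_q((T))$, Theorem~\ref{thm:main}(b) is the local product formula
\cite[Theorem~4.2(b)]{Gun26a}. Moreover, applying Lemma~\ref{lem:frobenius}(a)
$e$ times gives $A_D^{p^e}\cong A_{\lfloor D/p^e\rfloor}$, whence
\[
|\Hom(A_D,G)|=\prod_{e\geq1}[A_D:A_D^{p^e}]^{m_e}
=q^{\sum_{e\geq1}m_e(\deg D-\deg\lfloor D/p^e\rfloor)}.
\]
The case $D=kP$ is the local count \cite[Theorem~4.2(a)]{Gun26a}.
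\end{remark}

\section{Function fields of higher genus}
\label{sn:genus}

Now let $K$ be any global function field with constant field $\F_q$, genus $g$
and class number $h$. We use three textbook facts: $Z_K(X)$ is rational, the
divisor of a nonzero differential has degree $2g-2$, and $df=0$ only if $f$ is a
$p$-th power in $K$. (See \cite[Chapters~1, 4 and~5]{Sti09}.)

Let $\CK^0$ be the group of id\`ele classes of degree $0$. It contains the group
$M\times U_0$ from the proof of Lemma~\ref{lem:cft} with index $h$. We generalize
our earlier definition by putting
\[
A_D:=\CK^0/(M\times U_D),\qquad\text{so that}\quad|A_D|=h\,q^{\deg D},
\]
and we define $S_G(X)$ and $B(X)$ as before. Since $\CK\cong\Z\times\CK^0$, there
are again $|G|\cdot|\Hom(A_D,G)|$ extensions with $\asc(\varphi)\leq D$. Hence
the identity $Z_K(X)F_G(X)=S_G(X)$ still holds, as does \eqref{eq:remainders}.

\begin{theorem}
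\label{thm:genus}
The power series
\[
S_G(X)-B(q^rX)\cdot S_{pG}\big(q^{(p-1)r}X^p\big)
\]
has no terms of degree greater than $2g-2$. Consequently, $F_G(X)$ is a rational
function.
\end{theorem}

The rationality statement is \cite[Theorem~1.2(a)]{Gun26b}, where it is proved
using a sum of Euler products indexed by the characters of an $\mathrm{Ext}$
group. We only need to extend Lemma~\ref{lem:frobenius}(a). The use of
logarithmic differentials below is an idea of Lagemann
\cite[Lemma~4.4]{Lag12}. (See also \cite[Section~2]{Gun26b}.)

\begin{lemma}
\label{lem:genus}
Let $D\geq0$ and $E=\lfloor D/p\rfloor$. If $\deg D>2g-2$, then $x\mapsto x^p$
induces an isomorphism $A_E\cong A_D^p$.
\end{lemma}

\begin{proof}
By \eqref{eq:frobenius}, we have a well-defined surjection $A_E\to A_D^p$. Let
the id\`ele $x$ represent an element of its kernel, so that $x^p=f\mu u$ with
$f\in K^\times$, $\mu\in\prod_P\kappa_P^\times$ and $u\in U_D$. In
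$K_P=\kappa_P((\pi_P))$, both $x_P^p$ and $\mu_P$ have derivative zero. Hence
$df/f=-du_P/u_P$, which vanishes to order at least $D_P$. This holds at every
place, and $\deg D>2g-2$, so $df=0$. Thus $f=y^p$ for some $y\in K^\times$.

Now $(x/y)^p=\mu u$, so $x/y$ is a unit at every place. Write $x/y=\mu'u'$ with
$\mu'\in\prod_P\kappa_P^\times$ and $u'\in U_0$. Then $(u')^p=u\in U_D$, and
\eqref{eq:frobenius} gives $u'\in U_E$. Therefore $x$ is trivial in $A_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
We still have $|A_D|/|A_E|=q^{\deg D-\deg E}$. By Lemma~\ref{lem:genus}, the proof
of Lemma~\ref{lem:frobenius}(b) therefore applies whenever $\deg D>2g-2$. The
computation in the proof of Theorem~\ref{thm:main}(a) is then valid in all
degrees greater than $2g-2$, which is the first claim. The series $B(X)$ is
rational, and for the trivial group so is $S_G(X)=Z_K(X)$. By induction on the
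exponent of $G$, every $S_G(X)$ is rational, and hence so is
$F_G(X)=S_G(X)/Z_K(X)$.
\end{proof}

\end{document}
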